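\documentclass[aps,prb,twocolumn,amsmath,amssymb,floatfix]{revtex4}

\renewcommand{\vec}[1]{{\mathbf #1}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\tnl}{\tau_{\mathrm{NL}}}
\newcommand{\td}{T_{\mathrm{D}}}
\newcommand{\tc}{T_{\mathrm{c}}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Speckle instability for light of arbitrary linewidth\\
in random media with relaxing Kerr nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability theory of a multiple-scattering speckle pattern in a Kerr medium with relaxation time $\tnl$ is extended from monochromatic light to an arbitrary optical spectrum. In an open slab, the nonlinear frequency shift $\omega_0\Delta n$ at threshold is of the order of the larger of the linewidth $\Delta\omega$ and the inverse diffusion time, with explicit upper and lower bounds. For a sample with reflecting walls the broadband problem is solved in closed form. The threshold is $\Delta n_{\mathrm{th}}\simeq1.73\,\Delta\omega/\omega_0$, and the unstable mode is a spontaneous time-reversed echo of the incident light. In a slow medium the maximal Lyapunov exponent is $(\Delta n/\Delta n_{\mathrm{th}}-1)/\tnl$ for any spectrum, both near the threshold and far above it.
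\end{abstract}

\maketitle

Nonlinear optical systems often fail to settle into a steady state \cite{gibbs85}, and the coherence of light is one of the parameters that decide whether they do. In a \textit{homogeneous} medium, for example, modulation instability acquires a threshold when the beam is partially coherent \cite{soljacic00,buljan02}. In a \textit{random} Kerr medium (size $L\gg$ mean free path $\ell\gg$ wavelength $2\pi/k_0$), multiple scattering has been predicted to cause multistability \cite{spivak00} and spontaneous speckle dynamics \cite{skip00}. Skipetrov \cite{skip03} included the relaxation time $\tnl$ of the nonlinearity in a Langevin description. He found a threshold $p=\Delta n^2(L/\ell)^3\simeq1$, an onset at zero frequency, and a Lyapunov exponent $\Lambda_{\max}\propto(p-1)/\max(\td,\tnl)$ for $p-1\ll1$. Here $\Delta n$ is the mean nonlinear index change, $\td=L^2/D$, and $D=c\ell/3$. Short-range correlations later changed $p$ to $\Delta n^2(L/\ell)^2(k_0\ell+L/\ell)$ \cite{skip04}. Simulations of nonlinear point scatterers have since linked the threshold to long-lived modes \cite{gremaud10}. An experiment has revealed oscillations on the time scale $\tnl$ \cite{bortolozzo11}, which its authors attributed to two-wave-mixing gain \cite{silberberg84}.

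All these studies of random media concern monochromatic light. This is a strong restriction, because $1/\td$ can be as small as $10^7$--$10^8$ s$^{-1}$. In this letter we remove it. We derive stability equations for an arbitrary spectrum and show that
(a) the threshold of an open slab obeys $\omega_0\Delta n_{\mathrm{th}}\sim\max(\Delta\omega,1/\td)$, so that for broadband light it stops falling with $L$,
(b) the broadband threshold of a sample with reflecting walls is a universal multiple of $\Delta\omega/\omega_0$, set by an echo mode that owes its existence to reciprocity, and
(c) $\Lambda_{\max}$ of a slow medium is linear in $\Delta n$, not only near the threshold.
That pump bandwidth weakens parametric instabilities of homogeneous media has long been known \cite{thomson74}. To our knowledge, the corresponding problem for diffuse light has not been solved before.

We study a spatially coherent scalar beam made of components with frequencies $\omega_0+\omega_j$, which carry fractions $S_j$ of the power. The medium is too slow to follow their beats. The envelopes $\psi_j$ and the local nonlinear frequency shift $\nu=\omega_0\Delta n_{\mathrm{NL}}$ then obey
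\begin{equation}
\begin{aligned}
i\partial_t\psi_j&=(H-\omega_j-\nu)\psi_j,\\
\tnl\partial_t\nu&=-\nu+\textstyle\sum_j|\psi_j|^2 .
\end{aligned}
\label{model}
\end{equation}
Here $H=-(c^2/2\omega_0)[\nabla^2+k_0^2(1+\delta\varepsilon)]$, the disorder $\delta\varepsilon(\vec r)$ is a real white noise, and the factor $\omega_0n_2>0$ is absorbed in $|\psi_j|^2$. With one component this is the model of Ref.\ \onlinecite{skip03}. For a continuous spectrum $S(\omega)$, sums become integrals and we require $\tnl$ to be much longer than the dwell time of light. We define the linewidth as $\Delta\omega=1/\max S(\omega)$ and denote the rms width of the spectrum by $\sigma$.

Two geometries will be treated. The \textit{open slab} occupies $0<x<L$ and is illuminated at $x=0$. The \textit{enclosed sample} has weakly transmitting walls, one of which is illuminated by a broad oblique beam. Its dwell time is $\tc\gg\td$, so that averages are uniform and $-D\nabla^2$ is replaced by $1/\tc$. We write $U=\omega_0\Delta n$ for the mean of $\nu$ at the illuminated face of the slab, or in the volume of the enclosed sample.

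To average over disorder, let $\psi_j$, $\nu_0$ be the stationary solution. Take two fields $u$, $v$ obeying $\partial_tu=-i(H-\nu_0)u+f_u$, and likewise for $v$. Being real, $\delta\varepsilon$ and $\nu_0$ cancel from the continuity equation for $uv^*$, even though they are correlated with the fields. Fick's law for the mean current gives
\begin{equation}
(\partial_t-D\nabla^2)\langle uv^*\rangle=\langle f_uv^*+uf_v^*\rangle .
\label{balance}
\end{equation}
We factorize averages of four fields into pairs, with $\langle\psi_j\psi_k\rangle=0$. Fick's law and Gaussian factorization make up the usual ladder approximation \cite{rossum99,wellens08}, and our results are derived within it. It is the leading order for $k_0\ell\to\infty$ and $L/\ell\to\infty$, with $U$ and $\sigma$ fixed in units of the inverse dwell time. The dimensionless conductance $g$ diverges in this limit.

Equation (\ref{balance}) shows that the coherence matrix $\rho_{jk}=\langle\psi_j\psi_k^*\rangle$ obeys $\mathcal L\rho=0$ away from the source, where
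\begin{equation}
\mathcal LW=-D\nabla^2W-i[\hat\omega,W],\qquad\hat\omega=\mathrm{diag}(\omega_j).
\end{equation}
It is therefore the same as in a linear medium:
\begin{equation}
\rho_{jk}(\vec r)=U\sqrt{S_jS_k}\int\dd t\,P(\vec r,t)\,e^{i(\omega_j-\omega_k)t}.
\label{rho}
\end{equation}
The time-of-flight profile $P$ vanishes for $t<0$. In the enclosed sample $P=\tc^{-1}e^{-t/\tc}$. In the slab it solves the diffusion equation with $P=\delta(t)$ at $x=0$ and $P=0$ at $x=L$.

Now perturb $\psi_j$, $\psi_j^*$ and $\nu$ by $a_je^{\alpha t}$, $b_je^{\alpha t}$ and $ne^{\alpha t}$, with $\alpha=\Lambda+i\Omega$. In the presence of a weak source $\eta_j$,
\begin{equation}
\begin{aligned}
(\alpha+iH_j)a_j&=in\psi_j+\eta_j,\\
(\alpha-iH_j^*)b_j&=-in\psi_j^*,\\
n&=\chi\textstyle\sum_m(\psi_m^*a_m+\psi_mb_m),
\end{aligned}
\label{lin}
\end{equation}
where $H_j=H-\omega_j-\nu_0$ with outgoing boundary conditions and $\chi=1/(1+\alpha\tnl)$. As in Refs.\ \onlinecite{skip03} and \onlinecite{letokhov68}, we judge stability by second moments. They are finite at large $\Lambda$, and $\Lambda_{\max}$ is the largest $\Lambda$ at which one of them diverges for some real $\Omega$.

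Consider first $X_{jk}=\langle a_j\psi_k^*\rangle$ and $Y_{jk}=\langle\psi_jb_k\rangle$. Apart from the source, Eq.\ (\ref{balance}) gives $(\alpha+\mathcal L)X=iR$ and $(\alpha+\mathcal L)Y=-iR$, with $R_{jk}=\langle n\psi_j\psi_k^*\rangle$. Factorization yields $R=\chi[\rho\tr(X+Y)+\rho X+Y\rho]$. The sum of the two equations implies $X+Y=0$ for $\Lambda\ge0$, and hence
\begin{equation}
(\alpha+\mathcal L)X=i\chi[\rho,X].
\label{X}
\end{equation}
For $A_{jk}=\langle a_ja_k^*\rangle$ the same procedure gives
\begin{equation}
(2\Lambda+\mathcal L)A=i\chi\rho A-i\chi^*A\rho+N .
\label{A}
\end{equation}
The term $N$ collects the source and the products of correlators between $(a,b)$ and $(\psi,\psi^*)$. It is finite as long as those correlators are. The matrix $B_{jk}=\langle b_j^*b_k\rangle$ obeys Eq.\ (\ref{A}) with $\Omega\to-\Omega$.

The correlator $\langle a_j\psi_k\rangle$ is not covered by Eq.\ (\ref{balance}), but it need not vanish, because $a$ may contain the phase conjugate of $\psi$. We obtain it from reciprocity. Let $\tilde a$, $\tilde b$, $\tilde n$ solve Eqs.\ (\ref{lin}) with $\psi$ and $\psi^*$ interchanged and with a source $\tilde\eta$. Since $H_j$ is a symmetric operator, we have
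\begin{align*}
\textstyle\sum_j\int\tilde a_j(in\psi_j+\eta_j)&=\textstyle\sum_j\int a_j(i\tilde n\psi_j^*+\tilde\eta_j),\\
\textstyle\sum_j\int\tilde b_j\,in\psi_j^*&=\textstyle\sum_j\int b_j\,i\tilde n\psi_j ,
\end{align*}
where the integrals run over the sample. When these are added, the terms $i\int n\tilde n/\chi$ cancel and leave $\sum_j\int a_j\tilde\eta_j=\sum_j\int\tilde a_j\eta_j$. Choose $\tilde\eta_j$ to be a smooth linear combination of the $\psi_k$, and $\eta_j$ a smooth linear combination of the $\psi_k^*$. (Sources that are proportional to $\psi$, or independent of it, give $\langle a\psi\rangle=0$ by phase symmetry.) The identity then expresses $\langle a_j\psi_k\rangle$ through $Z_{jk}=\langle\tilde a_j\psi_k^*\rangle$, to which Eq.\ (\ref{balance}) does apply. Two pairings survive in $\langle\tilde n\psi_j^*\psi_k^*\rangle$, namely $\chi\sum_m(\rho_{mj}Z_{mk}+\rho_{mk}Z_{mj})$. Apart from the source, we thus have
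\begin{equation}
(\alpha+\mathcal L)Z=i\chi(\rho^{\top}Z+Z^{\top}\rho).
\label{Z}
\end{equation}
The correlator $\langle b_j\psi_k^*\rangle$ leads to the same equation with $\Omega\to-\Omega$. All remaining second moments are bounded by $A$ and $B$ through the Schwarz inequality.

Equations (\ref{X})--(\ref{Z}), with $X=A=Z=0$ at open boundaries, are therefore a complete set of stability equations for any spectrum. Complex conjugation shows that reversing the sign of $n_2$ amounts to reflecting the spectrum, so the results below hold for both signs. The right-hand sides are of first order in $\Delta n$, but they do not show up in the mean intensity, because $\tr(X+Y)=0$. They are absent from Refs.\ \onlinecite{skip03} and \onlinecite{skip04}, where the feedback has zero mean and its variance, proportional to $p$, is computed with the Green's functions of the linear medium.

Two consequences are immediate. First, for a slow medium $\alpha$ and $\Lambda$ can be dropped from the left-hand sides. Since $\rho\propto U$, the equations then contain $\alpha$ and $U$ only through $(1+\alpha\tnl)/U$. The singular values of this quantity form a fixed set in the complex plane, whose rightmost point has real part $1/U_{\mathrm{th}}$. Thus
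\begin{equation}
\Lambda_{\max}=\frac{1}{\tnl}\left(\frac{\Delta n}{\Delta n_{\mathrm{th}}}-1\right)
\label{lyap}
\end{equation}
for any spectrum, any geometry and any fixed $\Delta n/\Delta n_{\mathrm{th}}>1$.

Second, for a single line Eq.\ (\ref{A}) is Letokhov's random-laser equation \cite{letokhov68} with the two-wave-mixing gain \cite{silberberg84} $\gamma\rho$, where $\gamma=-2\,\mathrm{Im}\chi$. At $\Lambda=0$ the maximum is $\gamma=1$, reached at $\Omega=1/\tnl$. Equation (\ref{X}) has no gain, and the real part of the gain in Eq.\ (\ref{Z}) is again $\gamma\rho$. Hence $U_{\mathrm{th}}=1/\tc$ in the enclosed sample and $U_{\mathrm{th}}\sim1/\td$ in the slab. This supports the interpretation proposed in Ref.\ \onlinecite{bortolozzo11}. It also means that $p\simeq1$ is not the absolute threshold, since $p\to0$ in the limit we consider.

We turn to the open slab with a line of finite width, for which we show that
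\begin{equation}
\max\left(0.033\,\Delta\omega,\frac{7.5}{\td}\right)\le\omega_0\Delta n_{\mathrm{th}}\le246\,\sigma+\frac{169}{\td}.
\label{slab}
\end{equation}
The pattern is stable everywhere below this interval and unstable everywhere above it. For a given line shape with finite variance, $\sigma\propto\Delta\omega$ (for a Gaussian, $\sigma=\Delta\omega/\sqrt{2\pi}$). The two bounds then scale in the same way, which is statement (a). Their constants are far from optimal.

For the lower bound, let $W$ be one of $X$, $A$, $Z$. Put $|W|^2=\tr W^\dagger W$ and let $\|\cdot\|$ be the operator norm. Multiply the equation for $W$ by $W^\dagger$, take the real part of the trace and integrate over the sample. The commutator with $\hat\omega$ drops out, and for $\Lambda\ge0$ the left-hand side is at least $D\int|\nabla W|^2$. Since $\rho\ge0$, the right-hand side without sources is at most $C\int\|\rho\||W|^2$. Here $C=|\gamma|/2$, $|\gamma|$ and $|\gamma|/2+|\chi|$ for $X$, $A$ and $Z$, respectively. With $\phi=\arg(1+\alpha\tnl)$ we have $|\chi|\le\cos\phi$ and $|\gamma|=2|\chi\sin\phi|$. In all three cases, therefore, $C\le\cos\phi\,(1+|\sin\phi|)\le3\sqrt3/4$. No moment can diverge if, for some $\epsilon>0$ and all $W$,
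\begin{equation}
\frac{3\sqrt3}{4}\int\|\rho\|\,|W|^2\le(1-\epsilon)D\int|\nabla W|^2 .
\label{energy}
\end{equation}
The inequalities $\|\rho\|\le\tr\rho\le U$ and $\int|\nabla W|^2\ge(\pi/L)^2\int|W|^2$ give Eq.\ (\ref{energy}) for $U\le7.5/\td$.

To use the linewidth, introduce the parameter
\begin{equation}
G=2\pi U/\Delta\omega .
\end{equation}
For a normalized $v(\omega)$, Eq.\ (\ref{rho}) and Parseval's identity give
\begin{equation}
v^\dagger\rho v=U\!\int\!\dd t\,P\left|\int\!\dd\omega\,\sqrt S\,v\,e^{-i\omega t}\right|^2\le G\max_tP .
\end{equation}
In the slab $P$ does not exceed its half-space value $x(4\pi Dt^3)^{-1/2}e^{-x^2/4Dt}$, which peaks at $t=x^2/6D$. It follows that $\|\rho(x)\|\le0.926\,GD/x^2$. Hardy's inequality, $\int|\partial_xW|^2\ge\frac14\int|W|^2/x^2$, now gives Eq.\ (\ref{energy}) for $G\le0.2075$. This includes $U\le0.033\,\Delta\omega$, whatever the thickness.

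For the upper bound, we show that a layer near the illuminated face is enough to make $A$ diverge. Let $s$ be the unit vector with components $\sqrt{S_j}$ and let $\Pi=ss^\dagger$. In the slab,
\[
\rho_{jk}=Us_js_k\frac{\sinh q(L-x)}{\sinh qL},\qquad q^2=-\frac{i(\omega_j-\omega_k)}{D}.
\]
The $x$ derivative of the ratio of hyperbolic sines is largest in modulus at $x=0$. With $\beta=\sqrt2|q|L$, its squared modulus there is
\[
|q|^2\,\frac{\cosh\beta+\cos\beta}{\cosh\beta-\cos\beta}\le|q|^2+\frac1{L^2},
\]
because $\cosh\beta-\cos\beta\ge\beta^2$. Summing over $j,k$ and using $\sum S_jS_k|\omega_j-\omega_k|\le\sqrt2\sigma$, we get
\begin{equation}
\|\rho(x)-U\Pi\|\le\frac{Ux}{\xi},\qquad\frac{D}{\xi^2}=\sqrt2\,\sigma+\frac1{\td}.
\label{layer}
\end{equation}

Take a noise source independent of the disorder, with $N=\Pi$. By the Feynman--Kac formula for Eq.\ (\ref{A}),
\begin{equation}
\tr A(x)=\int_0^\infty\dd t\,e^{-2\Lambda t}\,\overline{|v(t)|^2}.
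\label{fk}
\end{equation}
The bar is an average over diffusion paths of duration $t$ ending at $x$, with zero weight for those that leave the slab. Along each path $\dot v=i(\hat\omega+\chi\rho)v$ and $v(0)=s$. Set $\alpha=i/\tnl$, so that $i\chi=(1+i)/2$, and consider $Q=2|\Pi v|^2-|v|^2$, which starts at 1. As long as $Q\ge0$, there are three contributions to $\dot Q$. The term $U\Pi$ of $\rho$ gives $U|\Pi v|^2$. The term $\hat\omega$ conserves $|v|$ and has $\|\Pi\hat\omega(1-\Pi)\|=\sigma$, so it gives at least $-4\sigma|\Pi v|^2$. By Eq.\ (\ref{layer}), the remainder gives at least $-\sqrt2(Ux/\xi)|v|^2\ge-2\sqrt2(Ux/\xi)|\Pi v|^2$. Altogether,
\begin{equation}
\dot Q\ge V(x)|\Pi v|^2,\qquad V=U-4\sigma-2\sqrt2\,Ux/\xi .
\end{equation}
For $U>70\sigma$, $V$ is positive in the layer $0<x<\xi/3$. On paths confined to this layer $\dot Q\ge VQ$, and thus $|v|^2\ge Q\ge\exp\int V\dd t$. Their contribution to the average grows at least at the rate of the top Dirichlet eigenvalue of $D\partial_x^2+V$ in the layer. The trial function $\sin(3\pi x/\xi)$ bounds this eigenvalue from below by
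\[
(1-\sqrt2/3)U-4\sigma-9\pi^2D/\xi^2,
\]
which is positive for $U\ge246\sigma+169/\td$. These estimates are continuous in $\chi$, so the integral (\ref{fk}) also diverges for small positive $\Lambda$. This establishes Eq.\ (\ref{slab}).

In the enclosed sample the broadband threshold can be found exactly. Let the medium be slow and the line smooth, and take $\Delta\omega\tc\to\infty$ at fixed $G$ before the limit of long times. The equations couple frequencies that differ by about $1/\tc$. Near the line center, where the gain is highest, $S$ can therefore be replaced by $1/\Delta\omega$. The equations become invariant under a common shift of both frequencies and separate into independent sectors labeled by a time $T$:
\begin{equation}
W(\omega,\omega')=\frac{e^{-i\omega T}}{2\pi}\int\dd t\,w(t)\,e^{i(\omega-\omega')t}.
\label{sector}
\end{equation}
We measure $t$ and $T$ in units of $\tc$. Then $\mathcal L$ acts on $w$ as $1+\partial_t$, and transposition replaces $w(t)$ by $w(T-t)$. The products $\rho W$, $W\rho$ and $\rho^{\top}W$ multiply $w$ by $GP(t-T)$, $GP(t)$ and $GP(T-t)$, respectively.

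Without sources, Eqs.\ (\ref{X}) and (\ref{A}) take the form $\dot w+w=h(t)w$ with an integrable $h$. Every nonzero solution grows as $e^{-t}$ for $t\to-\infty$, so these two equations have no unstable mode at any $G$. Equation (\ref{Z}) is different:
\begin{equation}
\dot w+w=\mu\,[P(T-t)w(t)+P(t)w(T-t)],
\label{echo}
\end{equation}
where $\mu=i\chi G$. The same argument gives $w=0$ for $t\le0$, so a nonzero solution requires $T>0$. It decays as $e^{-t}$ for $t>T$. For $0<t<T$, put $y=e^tw$ and $m(t)=y(t)+y(T-t)$. Then $\dot y=\mu e^{t-T}m$ and $\dot m=\mu(e^{t-T}-e^{-t})m$, so that $m\propto\exp[\mu(e^{t-T}+e^{-t})]$. A solution with $y(0)=0$ exists if and only if $\int_0^T\dot y\,\dd t=m(T)$. With $\theta=e^{-T}$ and $\zeta=e^{t-T}$, this condition reads
\begin{equation}
\mu\int_\theta^1\dd\zeta\,\exp\left[-\mu\,\frac{(1-\zeta)(\zeta-\theta)}{\zeta}\right]=1 .
\label{root}
\end{equation}
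Each root gives a mode with $1+\alpha\tnl=iG/\mu$, that is,
\begin{equation}
\Lambda\tnl=G\,\frac{\mathrm{Im}\,\mu}{|\mu|^2}-1,\qquad\Omega\tnl=G\,\frac{\mathrm{Re}\,\mu}{|\mu|^2}.
\label{modes}
\end{equation}
The threshold is the pure number $G_*=\min|\mu|^2/\mathrm{Im}\,\mu$, taken over $T>0$ and over the roots with $\mathrm{Im}\,\mu>0$.

Only one root for each $T$ needs to be examined. Substitute $\zeta=\sqrt\theta\,e^{\pm u}$, $v=(\cosh u-1)/[\cosh(T/2)-1]$ and $z=z'+iz''=\mu(1-\sqrt\theta)^2$. Equation (\ref{root}) becomes
\begin{equation}
F(z)=\int_0^1\dd v\,(\coth u-1)\,e^{zv}-\frac1z=0 .
\label{F}
\end{equation}
Now $\coth u-1=\int_0^\infty I_1(r)e^{-r\cosh u}\dd r$, where $I_1\ge0$ is the modified Bessel function. The function $(\coth u-1)e^{z'v}$ is thus a positive superposition of exponentials $e^{\lambda v}$ with $\lambda\le z'$. Each of them contributes to $\mathrm{Im}\,F$ a positive multiple of
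\[
\int_0^1\!\dd v\,e^{\lambda v}\sin z''v=\frac{z''+e^{\lambda}(\lambda\sin z''-z''\cos z'')}{\lambda^2+z''^2}.
\]
Also $\mathrm{Im}(-1/z)>0$ for $z''>0$. Hence $\mathrm{Im}\,F>0$ for $0<z''\le\pi$, for $z''=3\pi$, and for $3\pi<z''<7\pi/2$ with $z'\le z''\cot z''$. The last region contains the part of the disk $|z|^2\le10.9\,z''$ above $z''=3\pi$, because $10.9\sin^2z''\le z''$ there. Since $|\mu|^2/\mathrm{Im}\,\mu\ge|z|^2/z''$, a threshold below 10.9 can come only from the strip $\pi<z''<3\pi$. On both edges of this strip $\mathrm{Im}\,F>0$. At its ends, $F\propto e^z/z$ for $z'\to+\infty$ and $F\propto(-z)^{-1/2}$ for $z'\to-\infty$. The phase of $F$ therefore changes by $2\pi$ around the strip, which contains exactly one root.

\begin{table}
\caption{The root of Eq.\ (\ref{root}) in the strip $\pi<z''<3\pi$ and the value of $G$ at which it becomes unstable. The entries follow from Eq.\ (\ref{F}) with an eight-point Gauss rule in the variable $\sqrt v$, and can be checked by substitution.}
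\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$e^{T/2}$ & 4 & 6.25 & 9 & 16 & 36\\
\hline
$\mathrm{Re}\,\mu$ & 5.36 & 5.09 & 5.16 & 5.58 & 6.61\\
$\mathrm{Im}\,\mu$ & 9.80 & 7.88 & 7.10 & 6.54 & 6.35\\
$|\mu|^2/\mathrm{Im}\,\mu$ & 12.73 & 11.16 & 10.85 & 11.30 & 13.23\\
\end{tabular}
\end{ruledtabular}
\end{table}

The remaining minimization over $T$ is numerical. Table \ref{tab} gives $G_*\simeq10.85$ at $T\simeq4.5\,\tc$. The threshold and the frequency of the fastest-growing mode are
\begin{equation}
\Delta n_{\mathrm{th}}=\frac{G_*}{2\pi}\frac{\Delta\omega}{\omega_0}\simeq1.73\,\frac{\Delta\omega}{\omega_0},\quad
\Omega\simeq\frac{0.74}{\tnl}\frac{\Delta n}{\Delta n_{\mathrm{th}}},
\label{main}
\end{equation}
and its growth rate is given by Eq.\ (\ref{lyap}). The threshold is independent of $L$, $\ell$, $\tc$ and $\tnl$, and depends on the spectrum only through its peak density.

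Although Eq.\ (\ref{A}) is stable in this limit, it amplifies noise by a factor of up to $e^G$. We must therefore check the leading correction to it. After its pair contractions are removed, the source $in\psi_j$ retains a random part. Its correlation function contains $|\chi|^2\rho_{jk}\tr[\rho(A+B)]f^3$, with $f(r)=\sin(k_0r)/k_0r$ \cite{shapiro86}. A source with correlation function $f^3$ injects intensity at the rate $2\pi\mathcal N\int f^4\dd^3\vec r=\pi/\omega_0$, where $\mathcal N=k_0^2/2\pi^2c$ is the density of states. This adds to $N$ the term
\begin{equation}
\kappa\rho,\qquad\kappa=(\pi|\chi|^2/\omega_0)\tr[\rho(A+B)],
\label{fb}
\end{equation}
which carries amplified noise back to short times of flight. The other terms of this order are matrix products of $A$ or $B$ with $\rho$. They act at equal times of flight and give relative corrections of order $\Delta n$.

In the sector $T=0$ we now have $\dot w+w=GP(\gamma w+\kappa)$, whose solution gives
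\[
\int GPw\,\dd t=\frac{\kappa}{\gamma^2}\int_0^{\gamma G}\frac{e^u-1-u}{u}\,\dd u .
\]
The trace $\tr\rho A$ is the integral of this expression over $\dd\omega/2\pi$, with $G$ replaced by $2\pi US(\omega)$. For $B$ the sign of $\gamma$ is reversed. The gain of the feedback loop (\ref{fb}) is thus
\begin{equation}
\frac{|\chi|^2}{\gamma^2\omega_0}\int\dd\omega\int_0^{2\pi\gamma US(\omega)}\frac{\cosh u-1}{u}\,\dd u .
\label{loop}
\end{equation}
For a Gaussian line and $G\gg1$, its maximum at $\Lambda=0$ is approximately $(\Delta\omega/\omega_0)e^G/4G^{3/2}$. At $G=G_*$ this is a few hundred times $\Delta\omega/\omega_0$. The echo mode therefore appears well before the loop gain reaches unity if $\Delta\omega/\omega_0\lesssim10^{-4}$.

In the slab, the term (\ref{fb}) is positive and only strengthens the divergence of Eq.\ (\ref{fk}). Since $(\tr\rho A)^2\le U\|\rho\||A|^2$, it changes the constant in Eq.\ (\ref{energy}) by $O(\Delta n)$. It thus preserves both bounds (\ref{slab}). We have not computed the mesoscopic corrections, which vanish for $g\to\infty$ but may matter if $L$ is increased indefinitely at fixed $k_0\ell$ and $\Delta\omega$.

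The physical meaning of these results is clearest in the time domain. Two partial waves write a lasting grating only if their times of flight agree to within $1/\Delta\omega$. A perturbation is therefore amplified by a fraction $\sim1/\Delta\omega t$ of the light during a time $t$. The total gain is of order $U/\Delta\omega$, and a longer dwell time brings no advantage. Amplification alone does not produce oscillation, however, because the time of flight of a wave can only increase. In the enclosed sample, reciprocity closes the loop. The mutually incoherent waves with times of flight $t$ and $T-t$ share a grating that scatters each into the phase conjugate of the other, as Eq.\ (\ref{echo}) shows. The conjugate wave retraces the multiple-scattering path and leaves toward the source after a total delay $T$. This is a temporal counterpart of the double phase-conjugate mirror \cite{weiss87} and a relative of wave-front reversal by stimulated scattering \cite{zeldovich72}. Here both pump waves are supplied by a single beam, through the spread of its times of flight.

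We close with the prospects for an experiment. For a wavelength of 500 nm and $\Delta\omega/2\pi=10$ GHz, Eq.\ (\ref{main}) gives $\Delta n_{\mathrm{th}}\simeq3\times10^{-5}$. This is well below the index changes of $10^{-3}$ quoted for slow media in Ref.\ \onlinecite{skip03}. With $\ell=0.1$ mm and $L=1$ cm, the conditions $1/\td\ll\Delta\omega\ll c/\ell$ are met. The medium must be able to record gratings on the scale of the wavelength, and neither a nonlocal response nor polarization effects are included in our constants. The predictions to test are a threshold power proportional to the linewidth and, in an enclosed sample, a retroreflected beam that appears at threshold. This beam should be delayed by about $4.5\,\tc$ and shifted in frequency by about $0.74/\tnl$, and it should disappear when reciprocity is broken.

\end{document}
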